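\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\title[]{Border subrank is not attained by one-parameter subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\operatorname{Q}}
\newcommand{\bQ}{\underline{\operatorname{Q}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\LS}{K(\!(t)\!)}
\newcommand{\PS}{K[[t]]}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\unit}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

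\begin{document}

\begin{abstract}
We show that there are $n\times n\times n$ tensors of border subrank at least $n/2$ whose Hilbert--Mumford subrank is $O(\sqrt n)$. The upper bound remains true if one may take any finite number of successive limits along one-parameter subgroups. This gap is the largest possible, up to a constant factor. For tensors of order $d$ we obtain a gap of $n/2$ versus $O(n^{1/(d-1)})$. The same gap occurs between the symmetric border subrank and the symmetric subrank of forms of degree $d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Subranks of tensors}
We will compare two ways of degenerating a tensor to a diagonal one: along an arbitrary curve, and along one-parameter subgroups. Throughout, $K$ is an algebraically closed field, vector spaces have finite dimension, and $d\geq 3$. A {\em tensor} is a multilinear map $T:V_1\times\cdots\times V_d\to K$. Given linear maps $f_i:U_i\to V_i$, the tensor
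$$
(f^*T)(u_1,\dots,u_d)=T(f_1u_1,\dots,f_du_d)
$$
is called a {\em restriction} of $T$. We may also allow the $f_i$ to have entries in the field $\LS$ of Laurent series. If $f^*T$ then has entries in $\PS$, its value at $t=0$ is called a {\em degeneration} of $T$. Degeneration is a transitive relation (see \cite{Strassen87,BCS97}). The {\em unit tensor} on $K^q\times\cdots\times K^q$ is
$$
\unit{q}(x_1,\dots,x_d)=\sum_{j=1}^q x_{1,j}x_{2,j}\cdots x_{d,j}.
$$
The following notions come from Strassen's work on matrix multiplication \cite{Strassen87}.
\begin{definition}
The {\em subrank} $\Q(T)$ is the largest $q$ for which $\unit q$ is a restriction of $T$. The {\em border subrank} $\bQ(T)$ is the largest $q$ for which $\unit q$ is a degeneration of $T$.
\end{definition}
For a general tensor with all $V_i=K^n$, Derksen, Makam and Zuiddam \cite{DMZ} proved that the subrank has order $n^{1/(d-1)}$. Biaggi, Chang, Draisma and Rupniewski \cite{BCDR} proved the same for the border subrank.

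\subsection{Limits along one-parameter subgroups}
A one-parameter subgroup $\lambda$ of $\GL(V_1)\times\cdots\times\GL(V_d)$ amounts to a choice of gradings $V_i=\bigoplus_{a\in{\mathbb Z}}V_{i,a}$, where $\lambda_i(t)$ acts on $V_{i,a}$ by $t^a$. The tensor $\lambda(t)^*T$ has entries in $\PS$ exactly when $T$ vanishes on $V_{1,a_1}\times\cdots\times V_{d,a_d}$ whenever $\sum_i a_i<0$. Its value at $t=0$ then consists of the components of $T$ with $\sum_i a_i=0$. We reserve the word {\em limit} for degenerations of this kind.

\begin{example}[\cite{Strassen87}]
Consider the matrix multiplication tensor $\sum x_{ij}y_{jk}z_{ki}$, with indices in $\{-m,\dots,m\}$. Give $x_{ij}$, $y_{jk}$ and $z_{ki}$ the weights $i^2+2ij$, $j^2+2jk$ and $k^2+2ki$. These add up to $(i+j+k)^2$, so the terms with $i+j+k=0$ survive in the limit. They form a unit tensor of size $3m^2+3m+1$.
\end{example}

This is the standard way of proving lower bounds on the border subrank. It is used by Chang \cite{Chang} to construct large families of tensors of maximal border subrank, and in \cite{BCDR} to separate the border subrank of a general tensor from its subrank. The best bound that it can give is called the {\em Hilbert--Mumford subrank} (see \cite{BDNS}). We will also consider an iterated version.

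\begin{definition}
The Hilbert--Mumford subrank $\Q_{\rm HM}(T)$ is the largest $q$ such that some limit of $T$ is isomorphic to $\unit q$ padded with zeros. We put $\Q_0(T)=\Q(T)$, and for $k\geq1$ we let $\Q_k(T)$ be the maximum of $\Q_{k-1}(T')$ over all limits $T'$ of $T$. Finally, $\Q_\infty(T)=\max_k\Q_k(T)$.
\end{definition}
The one-parameter subgroups in different steps need not commute, and nothing is gained by allowing restrictions between the steps (Lemma~\ref{lem:monotone}). We have
$$
\Q(T)\leq \Q_{\rm HM}(T)\leq \Q_1(T)\leq\Q_2(T)\leq\cdots\leq\Q_\infty(T)\leq\bQ(T).
$$

The question is whether $\Q_{\rm HM}(T)=\bQ(T)$ for all $T$. One-parameter subgroups do not reach every orbit in an orbit closure \cite{Kraft}, but by the Hilbert--Mumford criterion they do reach the closed orbit \cite{Kempf}. Over ${\mathbb C}$, the orbit of $\unit n$ under $\SL_n^d$ is closed, and so the answer is positive for tensors on $({\mathbb C}^n)^d$ of border subrank $n$. This argument does not cover smaller unit tensors, and the upper bound of \cite{BCDR} rests on a generalized criterion that applies to all degenerations. To our knowledge, it has remained open whether $\Q_{\rm HM}$ and $\bQ$ ever differ.

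\subsection{The main result}
We show that they can be very far apart, and that iterating does not help.
\begin{theorem}\label{theo:main}
For every $d\geq3$ there is a constant $C_d$ with the following property. For every $r\geq1$ there exists a tensor $T$ on $(K^{2r})^d$ with
$$
\bQ(T)\geq r\qquad\mbox{and}\qquad \Q_{\rm HM}(T)\leq\Q_\infty(T)\leq C_d\,r^{1/(d-1)}.
$$
If $\binom d2\neq0$ in $K$, then $T$ can be chosen symmetric, and it degenerates to $\unit r$ by maps $f_1=\cdots=f_d$.
\end{theorem}
For $d=3$ the theorem is optimal up to the constant. Indeed, the border subrank is at most the geometric rank by Kopparty, Moshkovitz and Zuiddam \cite[Theorem 5.1]{KMZ}. Chen and Ye \cite{ChenYe} bounded the geometric rank of a tensor of order three by a quadratic polynomial in its subrank. So in order three, $\bQ(T)\geq r$ forces $\Q_{\rm HM}(T)\geq\Q(T)=\Omega(\sqrt r)$.

\subsection{Homogeneous polynomials}
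The {\em symmetric subrank} of a form $F$ of degree $d$ is the largest $q$ such that a linear substitution turns $F$ into $x_1^d+\cdots+x_q^d$. Allowing substitutions over $\LS$ and setting $t=0$ gives the {\em symmetric border subrank}. These are studied by Biaggi, Draisma, de Nooij and van Santen \cite{BDNS}, who show that the symmetric analogue of $\Q_{\rm HM}$ equals the symmetric subrank.
\begin{corollary}\label{cor:forms}
Suppose that $K$ has characteristic $0$ or larger than $d$. For every $r\geq1$ there is a form of degree $d$ in $2r$ variables with symmetric border subrank at least $r$ and symmetric subrank at most $C_d\,r^{1/(d-1)}$.
\end{corollary}

\subsection{The idea of the construction}
Take $d=3$ and split a $2r\times2r\times2r$ tensor $T$ into eight blocks $T_{000},\dots,T_{111}$ of size $r\times r\times r$. We impose
$$
T_{000}=0,\qquad T_{100}+T_{010}+T_{001}=0,\qquad T_{110}+T_{101}+T_{011}=\unit r.
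$$
Substituting $(x,tx)$, $(y,ty)$ and $(z,tz)$ gives $t^2\unit r+t^3T_{111}$, so $\bQ(T)\geq r$. The third equation hides the unit tensor in a sum of general tensors. This device is taken from the proof in \cite{DMZ} that the subrank is not additive. The second equation is a cancellation between nonzero blocks. We will show that one-parameter subgroups cannot exploit it: up to a small error, a limit of $T$ is either a restriction of $T$, or it only involves the blocks $T_{100},T_{010},T_{001}$.

After some preparation in Section~\ref{sec:filtrations}, we prove this dichotomy in Section~\ref{sec:blocks}, and show that the errors stay bounded along any sequence of limits. In Section~\ref{sec:sums} we prove a general bound on border subranks which applies to the tensor formed by the three blocks. Section~\ref{sec:construction} combines the two.

\section{Limits and filtrations}\label{sec:filtrations}
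\subsection{The associated graded tensor}
For a tuple $U=(U_1,\dots,U_d)$ of subspaces $U_i\subseteq V_i$, we write $T|_U$ for the restriction of $T$ to $U_1\times\cdots\times U_d$, and we put $\codim U=\sum_i\dim V_i/U_i$. We call $U$ a {\em zero block} of $T$ if $T|_U=0$.

Suppose that each $V_i$ has an increasing filtration $(F_{i,a})_{a\in{\mathbb Z}}$ that runs from $0$ to $V_i$. We say that the filtrations are {\em admissible} for $T$ if $(F_{1,a_1},\dots,F_{d,a_d})$ is a zero block whenever $\sum_ia_i<0$. In that case $T$ induces a tensor $\gr T$ on the spaces $\gr V_i=\bigoplus_aF_{i,a}/F_{i,a-1}$. Its value on the classes of $v_i\in F_{i,a_i}$ is $T(v_1,\dots,v_d)$ if $\sum_ia_i=0$, and $0$ otherwise.

A grading gives the filtration $V_{i,\leq a}=\bigoplus_{b\leq a}V_{i,b}$, and every filtration arises in this way. So up to isomorphism, the limits of $T$ are exactly the tensors $\gr T$. We use the notations $V_{i,<a}$ and $V_{i,\geq a}$ in the same way.

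Admissible filtrations for $T$ induce admissible filtrations $U_i\cap F_{i,a}$ for $T|_U$. The space $\gr U_i$ embeds in $\gr V_i$, and
\begin{equation}\label{eq:gr}
\gr(T|_U)=(\gr T)|_{\gr U},\qquad \codim\gr U=\codim U.
\end{equation}

\subsection{Behavior under restriction}
\begin{lemma}\label{lem:monotone}
For all linear maps $f_i:U_i\to V_i$ and all $k$ we have $\Q_k(f^*T)\leq\Q_k(T)$.
\end{lemma}
\begin{proof}
This is clear for $k=0$. By induction, it is enough to show that every limit of $f^*T$ is a restriction of a limit of $T$. Let $F_{i,a}\subseteq U_i$ be admissible filtrations for $f^*T$. Choose $M\geq1$ with $F_{i,-M}=0$ and $F_{i,M}=U_i$ for all $i$. Filter $V_i$ by $F'_{i,a}=f_i(F_{i,a})$ for $a<dM$ and $F'_{i,a}=V_i$ for $a\geq dM$.

If $\sum_ia_i<0$ and some $a_i\geq dM$, then $a_l<-M$ for some $l$, and $F'_{l,a_l}=0$. It follows that the new filtrations are admissible for $T$. The maps $f_i$ respect the filtrations, and $\gr(f^*T)=(\gr f)^*\gr T$.
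\end{proof}

\begin{lemma}\label{lem:codim}
For every tuple $U$ of subspaces and all $k$ we have
$$\Q_k(T)\leq\Q_k(T|_U)+\codim U.$$
\end{lemma}
\begin{proof}
First let $k=0$. It suffices to treat the case where $U_1$ is a hyperplane and $U_i=V_i$ for $i>1$. Suppose that $f^*T=\unit q$ with $q\geq1$. Then $f_1^{-1}(U_1)$ contains a hyperplane of $K^q$. After renumbering the standard basis, this hyperplane has a basis of the form $e_j+c_je_q$, $1\leq j<q$. Using these vectors in the first argument and $e_1,\dots,e_{q-1}$ in the others, we obtain $\unit{q-1}$ as a restriction of $T|_U$.

For $k\geq1$, choose admissible filtrations with $\Q_k(T)=\Q_{k-1}(\gr T)$. By induction and (\ref{eq:gr}), this number is at most $\Q_{k-1}(\gr(T|_U))+\codim U\leq\Q_k(T|_U)+\codim U$.
\end{proof}
In particular $\Q_k(T)\leq\dim V_i$ for all $i$. The argument for $k=0$ works over any field. It gives the well-known value of the slice rank of a diagonal tensor \cite{Tao}.
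\begin{corollary}\label{cor:tao}
Over any field, every zero block of $\unit q$ has codimension at least $q$.
\end{corollary}

\section{Iterated limits and zero blocks}\label{sec:blocks}
The next proposition bounds $\Q_\infty(T)$ when all large zero blocks of $T$ are nearly contained in a single one.
\begin{proposition}\label{prop:chain}
Let $T$ and $P$ be tensors on $V^d$, let $Z\subseteq V$ be a subspace, and let $s\geq1$ be an integer. Suppose that
\begin{enumerate}
\item[(a)] $(Z,\dots,Z)$ is a zero block of $T$;
\item[(b)] $T(v_1,\dots,v_d)=P(v_1,\dots,v_d)$ if at least $d-1$ of the vectors $v_i$ lie in $Z$;
\item[(c)] if $W$ is a zero block of $T$ with $\dim W_i\geq s$ for all $i$, then $\dim W_i/(W_i\cap Z)<s$ for all $i$.
\end{enumerate}
Then $\Q_\infty(T)\leq\bQ(P)+4ds$.
\end{proposition}
We first bound the subrank.
\begin{lemma}\label{lem:subrank}
Conditions {\rm(a)} and {\rm(c)} imply $\Q(T)<ds$.
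\end{lemma}
\begin{proof}
Suppose that $f^*T=\unit{ds}$. Then all $f_i$ are injective. By (a) and Corollary~\ref{cor:tao}, some $f_i^{-1}(Z)$ has codimension at least $s$. So there is a set $J$ of $s$ indices such that the vectors $f_ie_j$, $j\in J$, are linearly independent modulo $Z$. Let $W_i$ be their span. For $l\neq i$, let $W_l$ be the span of the $f_le_j$ with $j\notin J$. Then $W$ is a zero block that violates (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
We keep track of the vectors that are discarded along a sequence of limits. Suppose that $U_i,N_i\subseteq V$ are subspaces such that for all $i$,
\begin{equation}\label{eq:state}
U_i\cap N_i=0,\qquad \dim N_i<2s,\qquad T(U_1,\dots,U_{i-1},N_i,U_{i+1},\dots,U_d)=0.
\end{equation}
We will prove by induction on $k$ that
\begin{equation}\label{eq:claim}
\Q_k(T|_U)+\sum_{i=1}^d\dim N_i\leq\bQ(P)+4ds.
\end{equation}
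The proposition follows by taking $U_i=V$ and $N_i=0$. Because $\sum_i\dim N_i<2ds$, the inequality (\ref{eq:claim}) holds as soon as
\begin{equation}\label{eq:enough}
\Q_k(T|_U)\leq\bQ(P)+2ds.
\end{equation}

For $k=0$, (\ref{eq:enough}) follows from Lemma~\ref{lem:subrank}. It also holds if $\dim U_i<s$ for some $i$. So we assume that $k\geq1$ and $\dim U_i\geq s$ for all $i$.

Suppose that $\dim N_i\geq s$ for some $i$. We apply (c) to the zero block in (\ref{eq:state}), and find that $U_l\cap Z$ has codimension less than $s$ in $U_l$ for all $l\neq i$. After replacing these $U_l$ by $U_l\cap Z$, the tensors $T$ and $P$ agree by (b). Lemma~\ref{lem:codim} gives $\Q_k(T|_U)\leq\bQ(P)+ds$. So we may also assume that $\dim N_i<s$ for all $i$.

Choose gradings $U_i=\bigoplus_aU_{i,a}$ that give a limit $T'$ of $T|_U$ with $\Q_{k-1}(T')=\Q_k(T|_U)$. Let $\theta_i$ be the smallest integer with $\dim U_{i,\leq\theta_i}\geq s$, so that $\dim U_{i,<\theta_i}<s$. We distinguish three cases, according to the sign of $\theta=\sum_i\theta_i$.

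\smallskip\noindent{\em Case 1: $\theta>0$.} The spaces $U_{i,\geq\theta_i}$ form a zero block of $T'$ of codimension less than $ds$. Lemma~\ref{lem:codim} gives $\Q_{k-1}(T')<ds$, and (\ref{eq:enough}) holds.

\smallskip\noindent{\em Case 2: $\theta=0$.} Put $U_i'=U_{i,\theta_i}$ and $N_i'=N_i\oplus U_{i,<\theta_i}$. Then $U_i'\cap N_i'=0$ and $\dim N_i'<2s$. Since the limit exists, $T(U_1',\dots,U_{i,<\theta_i},\dots,U_d')=0$. So the new spaces again satisfy (\ref{eq:state}). On the spaces $U_{i,\geq\theta_i}$, the tensor $T'$ is the pullback of $T|_{U'}$ under the projections $U_{i,\geq\theta_i}\to U_i'$. From Lemmas~\ref{lem:monotone} and \ref{lem:codim} we get
$$
\Q_{k-1}(T')+\sum_i\dim N_i\leq\Q_{k-1}(T|_{U'})+\sum_i\dim N_i'.
$$
Now (\ref{eq:claim}) follows from the induction hypothesis.

\smallskip\noindent{\em Case 3: $\theta<0$.} Let $\delta=-\theta\geq1$. For each $i$, the space $U_{i,<\theta_i+\delta}$ and the spaces $U_{l,\leq\theta_l}$, $l\neq i$, form a zero block of $T$. All of them have dimension at least $s$. By (c), the image of $U_{i,<\theta_i+\delta}$ in $V/Z$ has dimension less than $s$. Therefore
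$$
U_i'=\Big(Z\cap\bigoplus_{\theta_i\leq a<\theta_i+\delta}U_{i,a}\Big)\oplus U_{i,\geq\theta_i+\delta}
$$
has codimension less than $2s$ in $U_i$. The induced filtration $F_{i,a}=U_i'\cap U_{i,\leq a}$ satisfies $F_{i,a}=0$ for $a<\theta_i$, and $F_{i,a}\subseteq Z$ for $a<\theta_i+\delta$.

Suppose that $\sum_ia_i\leq0$ and that all $F_{i,a_i}$ are nonzero. The integers $a_i-\theta_i$ are nonnegative and their sum is at most $\delta$, so at most one of them is $\geq\delta$. Hence at least $d-1$ of the spaces $F_{i,a_i}$ lie in $Z$, and $T=P$ on $F_{1,a_1}\times\cdots\times F_{d,a_d}$ by (b). This shows that the filtrations are admissible for $P|_{U'}$, and that $\gr(T|_{U'})=\gr(P|_{U'})$. The latter tensor is a degeneration of $P$. By (\ref{eq:gr}) and Lemma~\ref{lem:codim},
$$
\Q_{k-1}(T')\leq\Q_{k-1}(\gr(P|_{U'}))+2ds\leq\bQ(P)+2ds,
$$
which is (\ref{eq:enough}).
\end{proof}

\section{Sums of restrictions of a general tensor}\label{sec:sums}
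\subsection{An upper bound for the border subrank}
Let $\cS$ be the space of all tensors on $(K^N)^d$. For a permutation $\pi$ of $\{1,\dots,d\}$ we write $S^\pi(x_1,\dots,x_d)=S(x_{\pi(1)},\dots,x_{\pi(d)})$.
\begin{theorem}\label{theo:sums}
For all $m,N\geq1$ there is a dense open subset $\cS^\circ\subseteq\cS$ with the following property. Suppose that $S\in\cS^\circ$, and that $P$ is a sum of $m$ tensors, each of which is a restriction of $S^\pi$ for some permutation $\pi$. Then
$$
\bQ(P)<md\,\big\lceil(3m^2d^2N)^{1/(d-1)}\big\rceil.
$$
\end{theorem}
For $m=1$ this is the upper bound of \cite{BCDR}, apart from the constant. The proof given there shows that a degeneration forces many entries of the tensor to vanish in suitable bases. For $m>1$ the tensor $P$ can have large zero blocks, so we need another argument.

We fix some notation. Let $q\geq1$, let $\pi=(\pi_1,\dots,\pi_m)$ be a tuple of permutations, and let $g=(g_{j,i})$ be a tuple of $N\times q$ matrices, with $1\leq j\leq m$ and $1\leq i\leq d$. These define a linear map $\Phi_{\pi,g}$ from $\cS$ to the space of tensors of size $q\times\cdots\times q$, by
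\begin{equation}\label{eq:Phi}
\Phi_{\pi,g}(S)(v_1,\dots,v_d)=\sum_{j=1}^mS^{\pi_j}(g_{j,1}v_1,\dots,g_{j,d}v_d).
\end{equation}
We use the same formula over extension fields of $K$. A vector, matrix or tensor over a field of Laurent series is called {\em integral} if its entries are power series.

\subsection{A lemma on elementary divisors}
\begin{lemma}\label{lem:grid}
Suppose that $g$ has entries in $\LS$, and put $\Phi=\Phi_{\pi,g}$. Assume that for some $S\in\cS$ the tensor $\Phi(S)$ is integral and congruent to $\unit q$ modulo $t$. If $k\geq1$ and $q>md(k-1)$, then there are $k^d$ elements of $\PS\otimes\cS$ whose images under $\Phi$ are integral and linearly independent modulo $t$.
\end{lemma}
\begin{proof}
We put $\Phi$ in Smith normal form. In suitable bases of the $\PS$-modules of integral tensors, its matrix is diagonal, with entries $0$ or $t^e$, $e\in{\mathbb Z}$. Let $h$ be the number of entries $t^e$ with $e\leq0$. Multiplying the corresponding basis vectors by $t^{-e}$ gives $h$ elements of the required kind. It remains to show that $h\geq k^d$. We can write
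\begin{equation}\label{eq:split}
\Phi=\Phi_1+t\Phi_2,\qquad\mbox{where $\Phi_1$ has rank $h$ and $\Phi_2$ is integral.}
\end{equation}

For $1\leq l\leq d$ and $1\leq c\leq k$, let $\xi_{l,c}$ be a linear form in $N$ variables. We take all $dkN$ coefficients of these forms to be independent indeterminates, and let $K'$ be the field that they generate over $K$. For $a\in\{1,\dots,k\}^d$, put
$$
\xi^a=\xi_{1,a_1}\otimes\cdots\otimes\xi_{d,a_d}\in K'\otimes\cS.
$$
We claim that for each $a$ there is a tuple $v^a=(v_1,\dots,v_d)$ of vectors in $K'[[t]]^q$ such that $\Phi(\xi^a)(v^a)$ has $t$-adic valuation $\leq0$, while $\Phi(\xi^b)(v^a)=0$ for all $b\neq a$.

Fix $a$, and let $K_a\subseteq K'$ be the field generated over $K$ by the coefficients of the $\xi_{l,c}$ with $c\neq a_l$. Consider the $md(k-1)$ linear equations
\begin{equation}\label{eq:linear}
\xi_{l,c}\big(g_{j,\pi_j(l)}\,v_{\pi_j(l)}\big)=0\qquad(1\leq j\leq m,\ 1\leq l\leq d,\ c\neq a_l).
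\end{equation}
Each of them involves only one of the vectors $v_i$. So they define subspaces $U_i\subseteq K_a(\!(t)\!)^q$ of total codimension less than $q$. Reducing the integral vectors of $U_i$ modulo $t$ gives a subspace of $K_a^q$ of the same dimension. By Corollary~\ref{cor:tao}, these reductions do not form a zero block of $\unit q$. Hence there is a tuple $v^a$ of integral vectors $v_i\in U_i$ such that $\Phi(S)(v^a)$ has valuation $0$.

If $b\neq a$, then $b_l\neq a_l$ for some $l$. In the formula (\ref{eq:Phi}) for $\Phi(\xi^b)(v^a)$, every term has a factor of the form (\ref{eq:linear}) with $c=b_l$. So $\Phi(\xi^b)(v^a)=0$.

Next, $S'\mapsto\Phi(S')(v^a)$ is a linear function of the entries of $S'$, with coefficients in $K_a(\!(t)\!)$. Some coefficient has valuation $\leq0$, because $S$ has entries in $K$ and the value at $S$ has valuation $0$. The entries of $\xi^a$ are distinct monomials in indeterminates that are algebraically independent over $K_a$. Therefore the valuation of $\Phi(\xi^a)(v^a)$ is the smallest valuation of a coefficient, which is $\leq0$. This proves the claim.

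We now work over $K'(\!(t)\!)$. Let $\rho$ be the linear map that evaluates a tensor at the $k^d$ tuples $v^a$. Let $\iota$ be the linear map that sends the basis vector with index $a$ to $\xi^a/\Phi(\xi^a)(v^a)$. By the claim, $\rho$ and $\iota$ are integral and $\rho\Phi\iota$ is the identity matrix $I$ of size $k^d$. From (\ref{eq:split}) we get
$$
\rho\Phi_1\iota=I-t\rho\Phi_2\iota.
$$
The right-hand side is invertible, so $h\geq k^d$.
\end{proof}

\subsection{The dimension count}
\begin{proof}[Proof of Theorem~\ref{theo:sums}]
Let $k=\lceil(3m^2d^2N)^{1/(d-1)}\rceil$ and $q=mdk$. Since $k^{d-1}>md+m^2d^2N$, we have
\begin{equation}\label{eq:count}
k^d-q>mdNq.
\end{equation}
The right-hand side is the number of entries of $g$.

Fix $\pi$ and a set $A\subseteq\{1,\dots,q\}^d$ of size $k^d-q$. The entries of $\Phi_{\pi,g}(S)$ in the positions from $A$ are linear functions of $S$. Let $X_{\pi,A}$ be the variety of pairs $(g,S)$ such that these functions are linearly independent and vanish at $S$. It is a vector bundle over an open set of tuples $g$, and (\ref{eq:count}) gives $\dim X_{\pi,A}<\dim\cS$. So there is a nonzero polynomial on $\cS$ whose pullback to $X_{\pi,A}$ is zero. Let $D$ be the product of these polynomials over the finitely many pairs $(\pi,A)$, and let $\cS^\circ$ be the set where $D\neq0$.

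Suppose that $S$ and $P$ are as in the theorem and that $\bQ(P)\geq q$. Then there are $\pi$ and $g$, with $g$ defined over $\LS$, such that $\Phi_{\pi,g}(S)$ is integral and congruent to $\unit q$ modulo $t$. Lemma~\ref{lem:grid} gives $k^d$ integral tensors in $\Phi_{\pi,g}(\PS\otimes\cS)$ that are independent modulo $t$. There are only $q$ diagonal positions. So we can find a set $A$ of $k^d-q$ off-diagonal positions such that the span of their reductions projects onto $K^A$. By Nakayama's lemma, the $\PS$-span of these tensors projects onto $\PS^A$.

In particular, the entries of $\Phi_{\pi,g}$ in the positions from $A$ are linearly independent functions. The entries of $\Phi_{\pi,g}(S)$ in these positions are divisible by $t$. Hence there is an $S'\in\PS\otimes\cS$ such that $\Phi_{\pi,g}(S-tS')$ vanishes in all positions from $A$. This means that $(g,S-tS')$ is a $\LS$-valued point of $X_{\pi,A}$, and so $D(S-tS')=0$. Setting $t=0$ gives $D(S)=0$, a contradiction.
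\end{proof}

\section{Tensors with a large gap}\label{sec:construction}
\subsection{A family of tensors of large border subrank}
Let $V=K^r\oplus K^r$. We write its elements as $v=(v^0,v^1)$, and we put $Z=K^r\oplus0$. A tensor $T$ on $V^d$ consists of $2^d$ {\em blocks} $T_\eps$, $\eps\in\{0,1\}^d$. These are the tensors on $(K^r)^d$ with
$$
T(v_1,\dots,v_d)=\sum_\eps T_\eps(v_1^{\eps_1},\dots,v_d^{\eps_d}).
$$
Put $|\eps|=\sum_i\eps_i$ and $\sigma_j(T)=\sum_{|\eps|=j}T_\eps$, and consider the vector space
$$
\cL=\{R\mid\sigma_0(R)=\sigma_1(R)=\sigma_2(R)=0\}.
$$
It is stable under permuting the arguments. So if $R\in\cL$, then $\Sym(R)=\sum_\pi R^\pi$ also lies in $\cL$.

We fix a tensor $E$ on $V^d$ such that $E_\eps=0$ for $|\eps|\neq2$ and $\sigma_2(E)=\unit r$. If $\binom d2\neq0$ in $K$, we take $E_\eps=\binom d2^{-1}\unit r$ for all $\eps$ with $|\eps|=2$, which makes $E$ symmetric. For $R\in\cL$ we define
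$$
T_R=E+\Sym(R).
$$
\begin{lemma}\label{lem:border}
For every $R\in\cL$, the tensor $T_R$ degenerates to $\unit r$ by maps $f_1=\cdots=f_d$.
\end{lemma}
\begin{proof}
Take $f_i(x)=t^{-2}(x,t^dx)$. Then $f^*T_R=\sum_jt^{d(j-2)}\sigma_j(T_R)$. We have $\sigma_0(T_R)=\sigma_1(T_R)=0$ and $\sigma_2(T_R)=\unit r$.
\end{proof}

\subsection{Zero blocks of a general member}
\begin{lemma}\label{lem:onto}
Let $U$ be a tuple of subspaces of $V$ with $U_i\cap Z=0$ for some $i$. Then every tensor on $U_1\times\cdots\times U_d$ equals $R|_U$ for some $R\in\cL$.
\end{lemma}
\begin{proof}
We may assume that $i=1$. We have to show that no nonzero $w\in U_1\otimes\cdots\otimes U_d$ is annihilated by $\cL$. Suppose that there is such a $w$, and decompose it into blocks $w_\eps\in(K^r)^{\otimes d}$. By the definition of $\cL$, there are elements $u_j$ with $w_\eps=u_{|\eps|}$ for all $\eps$, and $u_j=0$ for $j\geq3$.

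Let $j$ be maximal with $u_j\neq0$. Since $j\leq2\leq d-1$, there is an $\eps'\in\{0,1\}^{d-1}$ with $|\eps'|=j$. Then $w_{(0,\eps')}=u_j\neq0$ and $w_{(1,\eps')}=u_{j+1}=0$. Contracting the last $d-1$ factors of $w$ with a suitable linear function on the block $\eps'$ gives a nonzero vector of the form $(x,0)$. This vector lies in $U_1\cap Z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ontosym}
In the situation of Lemma~\ref{lem:onto}, suppose also that $U_l\subseteq H_l\oplus H_l$ for all $l$, where $H_1,\dots,H_d\subseteq K^r$ are subspaces whose sum is direct. Then the linear map $R\mapsto\Sym(R)|_U$ from $\cL$ to the space of tensors on $U_1\times\cdots\times U_d$ is surjective.
\end{lemma}
\begin{proof}
Let $h_l$ be a projection of $K^r$ onto $H_l$ that vanishes on the other $H_{l'}$, and let $f_l=h_l\oplus h_l$. For $R\in\cL$ put $R'=f^*R$. We have $\sigma_j(R')=h^*\sigma_j(R)$, so $R'\in\cL$. Moreover, $R'|_U=R|_U$, and $(R')^\pi|_U=0$ for every permutation $\pi$ other than the identity. So $\Sym(R')|_U=R|_U$, and we can apply Lemma~\ref{lem:onto}.
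\end{proof}

\begin{proposition}\label{prop:zero}
Let $p$ be the smallest positive integer with $p^{d-1}>2dr$, and let $s=4dp$. For all $R$ in a dense open subset of $\cL$, the tensor $T_R$ satisfies condition {\rm(c)} of Proposition~\ref{prop:chain}.
\end{proposition}
\begin{proof}
Let $Y$ be the set of tuples $U$ of $p$-dimensional subspaces of $V$ for which $R\mapsto\Sym(R)|_U$ is surjective. It is open in a product of Grassmannians, so $\dim Y\leq2drp<p^d$. For each $U\in Y$, the equation $T_R|_U=0$ defines an affine subspace of $\cL$ of codimension $p^d$. It follows that for $R$ in a dense open subset of $\cL$, no element of $Y$ is a zero block of $T_R$.

Suppose that (c) fails for such an $R$. Then there is a zero block $W$ with $\dim W_l\geq s$ for all $l$ and $\dim W_i/(W_i\cap Z)\geq s$ for some $i$. After replacing $W_i$ by a complement of $W_i\cap Z$ in $W_i$, we may assume that $W_i\cap Z=0$.

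We choose subspaces $U_l\subseteq W_l$ of dimension $p$ and $H_l\subseteq K^r$ of dimension at most $2p$, for $l=1,\dots,d$ in turn. At step $l$, let $H'$ be a complement of $H_1+\cdots+H_{l-1}$ in $K^r$. We have
$$
\dim\big(W_l\cap(H'\oplus H')\big)\geq s-4(d-1)p\geq p.
$$
Take a $p$-dimensional subspace $U_l$ of this intersection, and let $H_l\subseteq H'$ be spanned by the two components of the vectors in $U_l$. The sum of the $H_l$ is direct, so $U\in Y$ by Lemma~\ref{lem:ontosym}. But $U$ is a zero block of $T_R$, a contradiction.
\end{proof}

\subsection{The blocks of weight one}
Let $P_R$ be the tensor that is obtained from $T_R$ by replacing all blocks with $|\eps|\neq1$ by $0$.
\begin{proposition}\label{prop:P}
There is a constant $C_d'$, depending only on $d$, such that $\bQ(P_R)\leq C_d'\,r^{1/(d-1)}$ for all $R$ in a dense open subset of $\cL$.
\end{proposition}
\begin{proof}
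Let $R_i$ be the block of $R$ for which $\eps$ is the $i$-th standard basis vector. On $\cL$, the blocks $R_1,\dots,R_{d-1}$ take arbitrary values and $R_d=-(R_1+\cdots+R_{d-1})$. So we have $P_R=\Sym(B)$, where
$$
B(v_1,\dots,v_d)=\sum_{i=1}^{d-1}\Big(R_i(v_1^0,\dots,v_i^1,\dots,v_d^0)-R_i(v_1^0,\dots,v_{d-1}^0,v_d^1)\Big).
$$
We apply Theorem~\ref{theo:sums} with $N=(d-1)r$ and $m=2(d-1)\,d!$. The map that sends $S\in\cS$ to its $d-1$ diagonal blocks of size $r\times\cdots\times r$ is linear and surjective, hence open. So for $R$ in a dense open subset of $\cL$, the tensors $R_1,\dots,R_{d-1}$ are the diagonal blocks of some $S\in\cS^\circ$. Then $B$ is a sum of $2(d-1)$ restrictions of $S$, and $P_R$ is a sum of $m$ restrictions of tensors $S^\pi$. Theorem~\ref{theo:sums} gives the required bound.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{theo:main}]
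Choose $R$ in the intersection of the open sets from Propositions~\ref{prop:zero} and \ref{prop:P}, and put $T=T_R$ and $P=P_R$. By Lemma~\ref{lem:border}, $T$ degenerates to $\unit r$ by equal maps. If $\binom d2\neq0$ in $K$, then $T$ is symmetric.

We verify the conditions of Proposition~\ref{prop:chain}. Condition (a) says that $\sigma_0(T)=0$. If at least $d-1$ arguments lie in $Z$, then only the blocks with $|\eps|\leq1$ contribute to the value of $T$, and this gives (b). Condition (c) holds by Proposition~\ref{prop:zero}, with $s\leq4d\big((2dr)^{1/(d-1)}+1\big)$. We conclude that
$$
\Q_\infty(T)\leq\bQ(P)+4ds\leq C_d\,r^{1/(d-1)}
$$
for a constant $C_d$ that depends only on $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forms}]
Let $T$ be the symmetric tensor from Theorem~\ref{theo:main}, and put $F(v)=T(v,\dots,v)$. The substitution from Lemma~\ref{lem:border} degenerates $F$ to $x_1^d+\cdots+x_r^d$. If a linear substitution turns $F$ into $x_1^d+\cdots+x_q^d$, then polarization shows that $\unit q$ is a restriction of $T$. So $q\leq\Q(T)\leq C_d\,r^{1/(d-1)}$.
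\end{proof}

\section{Conclusion and further directions}
Lower bounds for the border subrank that come from one-parameter subgroups can be wrong by a power of the dimension, however many subgroups are used in succession. In order three, the worst case is a square root. Along the way we obtained Theorem~\ref{theo:sums}, which also shows that the direct sum of a fixed number of copies of a general tensor on $(K^n)^d$ has border subrank $O(n^{1/(d-1)})$.

Our tensors on $(K^n)^d$ have border subrank at least $n/2$, whereas over ${\mathbb C}$ border subrank $n$ is always attained by a single one-parameter subgroup. We do not know whether there is a constant $c<1$ such that $\bQ(T)\geq cn$ forces $\Q_\infty(T)$ to be linear in $n$. In characteristic $0$ our tensors can be chosen with rational entries, because the rational points are dense in $\cL$. The proof does not give explicit examples, and it would be interesting to find some.

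\end{document}
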